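\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\ov}{\overline}
\title{\bf A short proof of the existence of axisymmetric weak solutions to stationary isothermal Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan and Jiang proved that the stationary isothermal Navier-Stokes equations have axisymmetric weak solutions in $\mathbb{D}\times\T$ and in $\mathbb{R}^2\times\T$, for large forces with zero axial mean. We give a short proof of both results. The estimates come from integrating the momentum equation along axial and radial lines, and from one integration by parts against the stream function. Neither potential estimates nor the existence theory of isentropic flows is used.
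\end{abstract}

\section{Introduction and main results}

The steady motion of a viscous isothermal gas with density $\rho\geq0$ and velocity $u$, driven by a force $g$, is governed by
\begin{equation}\label{NS}
\mathrm{div}(\rho u)=0,\qquad \mathrm{div}(\rho u\otimes u)-\Delta u+\nabla P=g,\qquad P=\rho,
\end{equation}
with the physical constants chosen as in \cite{FJ}. The domain is $\mathbb{D}\times\T$ or $\mathbb{R}^2\times\T$, where $\mathbb{D}$ is the unit disc and $\T=\mathbb{R}/\mathbb{Z}$. We look for axisymmetric flows without swirl. In cylindrical coordinates $(r,z)$, with radial component $u_1$ and axial component $u_2$, the system reads
\begin{equation}\label{AX}
\begin{cases}
\partial_r(r\rho u_1)+\partial_z(r\rho u_2)=0,\\
\frac1r\partial_r(r\rho u_1^2-r\partial_ru_1)+\partial_z(\rho u_1u_2-\partial_zu_1)+\frac{u_1}{r^2}+\partial_rP=g_1,\\
\frac1r\partial_r(r\rho u_1u_2-r\partial_ru_2)+\partial_z(\rho u_2^2-\partial_zu_2)+\partial_zP=g_2.
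\end{cases}
\end{equation}
On the axis we require $u_1=\partial_ru_2=0$. In the bounded cylinder we require $u=0$ on $\{r=1\}$. In the unbounded domain we require $u\to0$ and $\rho\to\rho_\infty$ as $r\to\infty$, for some constant $\rho_\infty>0$.

Large weak solutions of the stationary problem with $P=\rho^\gamma$ go back to Lions \cite{L}, who needed $\gamma$ to be sufficiently large. In three dimensions the range $\gamma>1$ was reached by Jiang-Zhou \cite{JZ} for periodic flows and by Plotnikov-Weigant \cite{PW1} for the no-slip condition. For $\gamma=1$, the planar stationary problem was solved by Frehse-Steinhauer-Weigant \cite{FSW1,FSW2}. The planar evolution problem was treated by Plotnikov-Weigant \cite{PW2} and, for renormalized solutions with general data of finite energy, by Yu \cite{Y}.

The existence theorems for \eqref{AX} are due to Fan-Jiang \cite{FJ}, and theirs is the only earlier proof known to us. It starts from the approximate solutions of \cite{L}. It then combines weighted potential estimates in two and three dimensions, Cauchy-Riemann systems for the momentum, an interpolation argument at the axis, and a chain of weighted estimates at infinity. The purpose of this paper is to replace these by three short estimates that serve both domains at once.

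We now fix the notation. For $0<R\leq\infty$ and $t>0$, put
$$\Omega_R=(0,R)\times\T,\qquad Q_t=(t,t+\tfrac12)\times\T,\qquad d\mu=r\,drdz,\qquad \bar f(r)=\int_\T f(r,z)\,dz.$$
The mean of $f$ over $Q_t$ is $\langle f\rangle_t$. The spaces $L^p$, $W^{1,p}$ and $H^1$ refer to $drdz$, and $\LL^p$ refers to $d\mu$. The symbol $\|\cdot\|$ denotes the $\LL^2$ norm over the whole domain. With $\nabla=(\partial_r,\partial_z)$, we write
$$Du=(\nabla u_1,\nabla u_2,u_1/r),\qquad \Div u=\partial_ru_1+u_1/r+\partial_zu_2$$
for the gradient and the divergence of the corresponding three-dimensional field. As in \cite{L,FJ}, the density is normalized by means of a continuous weight $\omega(r)$ with
$$\omega=r\ \text{ on }[0,1],\qquad \tfrac14\leq\omega\leq4\ \text{ on }[1,2],\qquad \omega=r^{-2}\ \text{ on }[2,\infty).$$
Throughout the paper, $M>0$ is given and the force satisfies
\begin{equation}\label{g}
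g\in\LL^2,\qquad \bar g=0.
\end{equation}

A \emph{test function} on $\Omega_R$ is an element of $C_0^\infty([0,R)\times\T)$, so it need not vanish on the axis. A \emph{test field} is a pair $\varphi=(\varphi_1,\varphi_2)$ of test functions with $\varphi_1(0,z)=0$.

\begin{definition}\label{D1}
A pair $(\rho,u)$ with $\rho\geq0$ is a weak solution of \eqref{AX} in $\Omega_R$ if
\begin{equation}\label{reg}
Du\in\LL^2(\Omega_R),\qquad (1+\rho)(1+|u|^2)\in\LL^1(\Omega_b)\ \text{ for every finite }b\leq R,
\end{equation}
and if, with $m=\rho u$ and $P=\rho$, all test functions $\phi$ and test fields $\varphi$ satisfy
\begin{gather}
\int_{\Omega_R}m\cdot\nabla\phi\,d\mu=0,\label{W1}\\
\int_{\Omega_R}\big(u\cdot(m\cdot\nabla)\varphi+P\Div\varphi+g\cdot\varphi-Du\cdot D\varphi\big)\,d\mu=0.\label{W2}
\end{gather}
\end{definition}

The conditions on the axis are contained in this definition: the first in $u_1/r\in\LL^2$, and the second as the natural boundary condition of \eqref{W2}. Our estimates tolerate errors in the relations $m=\rho u$ and $P=\rho$, which makes approximate solutions easy to construct.

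\begin{definition}\label{D2}
Let $1\leq R\leq\infty$ and $E>0$. A quadruple $(\rho,P,m,u)$ is an approximate solution in $\Omega_R$ with bound $E$ if it satisfies \eqref{reg}--\eqref{W2} and the following conditions:
\begin{itemize}
\item[(a)] $0\leq\rho\leq P$, $\rho\in L^{6/5}_{loc}(\Omega_R)$, and $\int_{\Omega_R}P\omega\,drdz=M$;
\item[(b)] $\|Du\|^2+\|j\|^2\leq E$, where $j=m-\rho u$;
\item[(c)] $u=0$ on $\{r=R\}$ if $R<\infty$, and $\bar u_2(r)\to0$ as $r\to\infty$ if $R=\infty$.
\end{itemize}
\end{definition}

The next two lemmas, proved in Section \ref{S4}, give the existence and the compactness of approximate solutions.

\begin{lemma}\label{Lex}
Let $1\leq R<\infty$ and $n\in\mathbb{N}^+$. There is an approximate solution in $\Omega_R$ with bound $E=\|g\|^2+2$ such that $\rho=\min\{P,n\}$ and $\|j\|\leq1/n$. Moreover, for some $\varepsilon>0$,
\begin{equation}\label{drift}
\int_0^{R-1/2}\Big|\frac r\varepsilon\,\ov{\rho u_1}(r)+\int_0^r\bar\rho(s)\,s\,ds\Big|^2\,\frac{dr}r\leq\frac1n.
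\end{equation}
\end{lemma}

\begin{lemma}\label{Lcomp}
Let $R\in\{1,\infty\}$, $1\leq R_n\leq R$ and $R_n\to R$. Let $(\rho^n,P^n,m^n,u^n)$ be approximate solutions in $\Omega_{R_n}$ with a common bound $E$. Assume that $\|j^n\|\to0$, and that $P^n-\rho^n\to0$ in measure on bounded sets. Then, along a subsequence,
$$\rho^n\rightharpoonup\rho\ \text{ in }\LL^1(\Omega_b),\qquad u^n\rightharpoonup u\ \text{ in }H^1((a,b)\times\T)$$
for all finite $0<a<b\leq R$. The limit is a weak solution of \eqref{AX} in $\Omega_R$, and $(\rho,\rho,\rho u,u)$ satisfies {\rm(a)--(c)}.
\end{lemma}

We can now state the main results. The first concerns the bounded cylinder.

\begin{theorem}\label{T1}
Assume \eqref{g} in $\Omega_1$. For every $M>0$, the system \eqref{AX} has a weak solution in $\Omega_1$ with $u=0$ on $\{r=1\}$ and $\int_{\Omega_1}\rho\,d\mu=M$.
\end{theorem}

The theorem of \cite{FJ} on the unbounded domain also contains an assertion about the approximations used there. To include it, fix $\alpha>1$ and $\varepsilon>0$. We call $(\rho,u)$ an \emph{$\varepsilon$-solution} if $\rho$ is bounded on bounded sets, if $(\rho,P,\rho u,u)$ with $P=\rho+\varepsilon\rho^\alpha$ is an approximate solution in $\Omega_\infty$ with some finite bound, and if
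\begin{equation}\label{ren}
\int_{\Omega_\infty}\beta(\rho)\,u\cdot\nabla\phi\,d\mu=\int_{\Omega_\infty}\big(\rho\beta'(\rho)-\beta(\rho)\big)\,\phi\,\Div u\,d\mu
\end{equation}
for all $\beta\in C^1([0,\infty))$ and all test functions $\phi$. The approximations of \cite{FJ} are of this kind.

\begin{theorem}\label{T2}
Assume \eqref{g} in $\Omega_\infty$, and let $M>0$.

{\rm(i)} The system \eqref{AX} has a weak solution in $\Omega_\infty$ with $\int_{\Omega_\infty}\rho\,\omega\,drdz=M$ such that, for some constant $\rho_\infty>0$,
\begin{equation}\label{far}
\|\rho-\rho_\infty\|_{L^{6/5}(Q_t)}+\|u\|_{H^1(Q_t)}\to0\quad\text{as }t\to\infty.
\end{equation}

{\rm(ii)} There is a constant $C$, depending only on $M$ and $\|g\|$, such that every $\varepsilon$-solution satisfies
\begin{equation}\label{tail}
\int_{\{r\geq N\}}P\,\omega\,drdz\leq\frac CN\qquad\text{for all }N\geq2.
\end{equation}
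Every sequence of $\varepsilon$-solutions with $\varepsilon\to0$ has a subsequence converging, as in Lemma \ref{Lcomp}, to a weak solution with $\int_{\Omega_\infty}\rho\,\omega\,drdz=M$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{FJ}, where $g\in\LL^1\cap\LL^\infty$ and $\bar g=0$. In \cite{FJ} the far field behaviour of the limit density is expressed through the normalization $\int\rho\,\omega=M$. Here we also prove \eqref{far} and the positivity of $\rho_\infty$. The property \eqref{drift} is used only for this positivity.
\end{remark}

Let us describe the three estimates and the origin of their ingredients.

\textit{1. Averages over axial lines.} The averaged equations, and the use of the identity $\ov{\rho u_1}=0$ to control $\bar u_2$, are taken from \cite{FJ}. We observe that the averaged radial flux $\bar P+\ov{\rho u_1^2}-\ov{\Div u}$ is decreasing in $r$, and that the identity $\ov{\rho u_1}=0$ bounds it on any line where the mass and the dissipation are moderate. One such line therefore controls all larger radii. This takes care of the wall and of infinity.

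\textit{2. The stream function.} Away from the axis the convective term is the divergence of products of the stream function with first derivatives of $u$. The line bounds put the stream function in $L^3$, so the pressure lies in $L^{6/5}$. The use of the stream function for isothermal flows is due to \cite{FSW1}. Integrals of the density along lines are also the main tool of \cite{PW2}.

\textit{3. Averages over radial lines.} Near the axis, the radial equation gives weighted bounds on $P$ and $\rho u_1^2$, in the spirit of Jiang-Zhang \cite{JZh}. The difficult term is $\rho u_2^2$. On most radial lines $u_2^2$ grows at most logarithmically, which these bounds can absorb. The other lines carry little of $\rho u_2^2$, because the axial equation bounds its radial integral in $L^2(\T)$.

Section \ref{S2} records a few standard inequalities. The three estimates are proved in Section \ref{S3}. Section \ref{S4} contains the passage to the limit, the construction of approximate solutions, and the proofs of the theorems.

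\section{Preparations}\label{S2}

Apart from the Sobolev, Poincar\'e, Rellich and Brouwer theorems, we quote one result. If $h$ is smooth, compactly supported in a rectangle and of zero mean, then $h=\partial_r\xi_1+\partial_z\xi_2$ for a smooth field $\xi$, compactly supported in the rectangle, with $\|\xi\|_{W^{1,6}}\leq C\|h\|_{L^6}$. This is Bogovski\u{\i}'s lemma; see \cite[Section III.3]{G}. By duality it yields the following inequality of Ne\v{c}as.

\begin{lemma}\label{Lnec}
Let $f\in L^1(Q_t)$, and suppose that
$$\Big|\int_{Q_t}f\,(\partial_r\xi_1+\partial_z\xi_2)\,drdz\Big|\leq A\|\xi\|_{W^{1,6}(Q_t)}\quad\text{for all }\xi\in C_0^\infty(Q_t)^2.$$
Then $\|f-\langle f\rangle_t\|_{L^{6/5}(Q_t)}\leq CA$, with an absolute constant $C$.
\end{lemma}

We also need two consequences of the fundamental theorem of calculus. Put $\ell(r)=\log(2/r)$.

\begin{lemma}\label{Lsl}
{\rm(i)} If $f$ is locally absolutely continuous on $(0,1)$, then
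$$f(r)^2\leq C\ell(r)\Big(\int_{1/2}^1f^2\,ds+\int_0^1|f'|^2s\,ds\Big),\qquad 0<r<1.$$

{\rm(ii)} If $\psi\in W^{1,1}(Q_t)$ and $\langle\psi\rangle_t=0$, then
$$\|\psi\|_{L^3(Q_t)}\leq CA,\qquad A=\|\partial_r\psi\|_{L^1(Q_t)}+\big\|\,\ov{|\partial_z\psi|}\,\big\|_{L^2(t,t+1/2)}.$$
\end{lemma}
\begin{proof}
For $\frac12<\sigma<1$, the Cauchy-Schwarz inequality gives $|f(r)-f(\sigma)|^2\leq\ell(r)\int_0^1|f'|^2s\,ds$. Averaging in $\sigma$ proves (i).

In (ii), Poincar\'e's inequality gives $\|\psi\|_{W^{1,1}(Q_t)}\leq CA$. Hence $\sup_r\ov{|\psi|}\leq CA$ and $\sup_z|\psi|\leq CA+\ov{|\partial_z\psi|}$. It follows that
\[\int_{Q_t}|\psi|^3\,drdz\leq\int_t^{t+1/2}\ov{|\psi|}\,\sup_z|\psi|^2\,dr\leq CA^3.\qedhere\]
\end{proof}

Finally, since $\bar g=0$, Poincar\'e's inequality in $z$ gives, for every finite $b\leq R$,
\begin{equation}\label{work}
\int_{\Omega_b}g\cdot u\,d\mu=\int_{\Omega_b}g\cdot(u-\bar u)\,d\mu\leq\|g\|\,\|Du\|.
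\end{equation}

\section{A priori estimates}\label{S3}

In this section $(\rho,P,m,u)$ is an approximate solution in $\Omega_R$ with bound $E$. The constants $C$ depend only on $M$, $E$ and $\|g\|$. The constants $C_a$ may also depend on a parameter $a\in(0,\frac12]$. None of them depends on $R$. Relations between functions of $r$ or of $z$ hold almost everywhere.

\subsection{Averages in the axial direction}

Define $e(r)\geq0$ by $e^2=\ov{|Du|^2}+\ov{|j|^2}$. Then
\begin{equation}\label{e}
\int_0^Re^2\,r\,dr\leq E,\qquad \sup_z|u-\bar u|\leq\ov{|\partial_zu|}\leq e,\qquad \ov{u_1^2}\leq E.
\end{equation}
To see the last bound, note that $|(\ov{u_1^2})'|\leq 2\,\ov{|u_1\partial_ru_1|}\leq re^2$. So $\ov{u_1^2}$ has total variation at most $E$. Since $\int_0^R\ov{u_1^2}\,dr/r\leq E$, it tends to zero as $r\to0$, and also as $r\to\infty$ when $R=\infty$.

Next, we set
$$K=\ov{m_1u_1},\qquad d=\bar u_1'+\bar u_1/r,\qquad F=\bar P+K-d.$$
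For $h\in C_0^\infty(0,R)$, let $\phi(r)=-\int_r^Rh\,ds$. We insert $\phi$ in \eqref{W1}, and we insert $(0,\phi)$ and $(h/r,0)$ in \eqref{W2}. The force drops out because $\bar g=0$. For the last field, the viscous term is
$$\int_0^R\Big(\bar u_1'h'-\big(\bar u_1/r\big)'h\Big)\,dr=\int_0^Rd\,h'\,dr.$$
Since $h$ is arbitrary, we obtain
\begin{equation}\label{ode}
\ov{m_1}=0,\qquad \bar u_2'=\ov{m_1u_2},\qquad F'=-K/r.
\end{equation}
In particular, we may take $F$ locally absolutely continuous in $(0,R)$.

\begin{proposition}\label{P1}
For $a<r<R$,
\begin{equation}\label{line}
\bar P+\ov{\rho u_1^2}\leq C_a(1+e),\qquad \ov{|m_1|}\leq C_ae,\qquad |\ov{m_1u}|\leq C_ae^2,\qquad |\bar u_2|\leq\frac{C_a}r.
\end{equation}
The tail estimate \eqref{tail} holds, and near the axis
\begin{equation}\label{rad}
\big\|\,r\,(\bar P+\ov{\rho u_1^2})\big\|_{L^2(0,1)}\leq C.
\end{equation}
\end{proposition}
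\begin{proof}
By \eqref{e} we have $|d|\leq2e$ and $|\ov{j_1u_1}|\leq Ce$. Hence
\begin{equation}\label{F}
K\geq-Ce,\qquad \bar P+\ov{\rho u_1^2}\leq F+Ce.
\end{equation}
The identity $\ov{m_1}=0$ says that $\bar\rho\,\bar u_1=-\ov{\rho(u_1-\bar u_1)}-\ov{j_1}$, so $\bar\rho\,|\bar u_1|\leq(1+\bar\rho)e$. It also gives $\ov{m_1u}=\ov{m_1(u-\bar u)}$. Therefore
\begin{equation}\label{m1}
\ov{|m_1|}\leq2(1+\bar\rho)\,e,\qquad |\ov{m_1u}|\leq\ov{|m_1|}\,e.
\end{equation}

Since $\int_{a/2}^a(\bar P+e)\,dr\leq C_a$, we have $\bar P+e\leq C_a$ on a subset of $(a/2,a)$ of positive measure. By \eqref{m1}, this subset contains a radius $r_0$ with $F(r_0)\leq C_a$. For $r>r_0$, \eqref{ode}, \eqref{F} and the Cauchy-Schwarz inequality give
$$F(r)\leq F(r_0)+C\int_{r_0}^Re\,\frac{ds}s\leq C_a.$$
Together with \eqref{F}, this is the first bound in \eqref{line}.

Where $e\leq1$, the second bound now follows from \eqref{m1}. Where $e>1$, it follows from $\ov{|m_1|}\leq\bar\rho+\ov{\rho u_1^2}+e$. The third bound is then a consequence of \eqref{m1}. By \eqref{ode} and (c),
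$$|\bar u_2(r)|\leq C_a\int_r^Re^2\,ds\leq C_aE/r,$$
which is the fourth. For $N\geq2$ we get $\int_N^R\bar P\,\omega\,dr\leq C\int_N^R(1+e)\,r^{-2}dr\leq C/N$, which is \eqref{tail}.

Finally, $(rF)'=F-K=\bar P-d\geq-2e$. For $r<\frac12$ this gives
$$rF(r)\leq\tfrac12F(\tfrac12)+2\int_r^{1/2}e\,ds\leq C\ell(r)^{1/2}.$$
Thus $r(\bar P+\ov{\rho u_1^2})\leq C(\ell^{1/2}+re)$ on $(0,1)$, and \eqref{rad} follows.
\end{proof}

\subsection{Estimates away from the symmetry axis}

\begin{proposition}\label{P2}
If $a\leq t$ and $t+\frac12\leq R$, then
\begin{equation}\label{osc}
\|P-\langle P\rangle_t\|_{L^{6/5}(Q_t)}\leq C_a\big(\|Du\|_{L^2(Q_t)}+\|g\|_{L^2(Q_t)}\big).
\end{equation}
In particular, $\|P\|_{L^{6/5}(Q_t)}\leq C_a$.
\end{proposition}
\begin{proof}
On $Q_t$ we have $1\leq r/t\leq C_a$, and \eqref{line} gives
$$\ov{|m_1|}\leq C_ae,\qquad \ov{|m_2|}\leq\bar\rho\,(|\bar u_2|+e)+e\leq C_a(1+e^2).$$
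By \eqref{W1}, the planar field $rm$ is divergence free. Since $\ov{m_1}=0$, its stream function is periodic in $z$. So there is $\psi\in W^{1,1}(Q_t)$ with
$$(r/t)\,m=(\partial_z\psi,-\partial_r\psi),\qquad\langle\psi\rangle_t=0.$$
Lemma \ref{Lsl}(ii) and \eqref{e} give $\|\psi\|_{L^3(Q_t)}\leq C_a$.

Let $\xi\in C_0^\infty(Q_t)^2$ and $\varphi=(t/r)\,\xi$. Integration by parts yields
$$\frac1t\int_{Q_t}u\cdot(m\cdot\nabla)\varphi\,d\mu=\int_{Q_t}\psi\,\big(\partial_ru\cdot\partial_z\varphi-\partial_zu\cdot\partial_r\varphi\big)\,drdz.$$
Indeed, this is clear for smooth $u$ and fixed $\psi$. It extends to $u\in H^1(Q_t)$ by density, because $H^1\subset L^q$ for all finite $q$, and hence $m=\rho u+j\in L^{8/7}_{loc}$ by (a).

Now $r\Div\varphi=t\,(\partial_r\xi_1+\partial_z\xi_2)$. Dividing \eqref{W2} by $t$ and applying H\"older's inequality with exponents $3$, $2$, $6$, we find
$$\Big|\int_{Q_t}P\,(\partial_r\xi_1+\partial_z\xi_2)\,drdz\Big|\leq C_a\big(\|Du\|_{L^2(Q_t)}+\|g\|_{L^2(Q_t)}\big)\|\xi\|_{W^{1,6}(Q_t)}.$$
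Lemma \ref{Lnec} gives \eqref{osc}. The last assertion follows because $\langle P\rangle_t\leq C_a$ by \eqref{line}.
\end{proof}

\subsection{Estimates near the symmetry axis}

\begin{proposition}\label{P3}
We have $\|u\|_{\LL^2(\Omega_1)}\leq C$ and
\begin{equation}\label{axis}
\int_{\Omega_\delta}\big(P+\rho|u|^2\big)\,d\mu\leq C\delta^{1/8},\qquad 0<\delta\leq\tfrac12.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{rad}, the integral of $P+\rho u_1^2$ in \eqref{axis} is at most $C\delta^{1/2}$. So only $\rho u_2^2$ has to be estimated.

\textit{Step 1. Bounds on radial lines.} For $0<\delta\leq1$, define $\Lambda(z)\geq0$ and $Y_\delta(z)$ by
$$\Lambda^2=\int_{1/2}^1u_2^2\,dr+\int_0^1\big(|\nabla u_2|^2+|j|^2\big)\,r\,dr,\qquad Y_\delta=\int_0^\delta P\,\ell\,r\,dr.$$
From \eqref{e}, \eqref{line} and \eqref{rad},
\begin{equation}\label{LY}
\int_\T\Lambda^2\,dz\leq C,\qquad \int_\T Y_\delta\,dz\leq C\|\ell\|_{L^2(0,\delta)}\leq C\delta^{3/8}.
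\end{equation}
Lemma \ref{Lsl}(i) gives $u_2^2\leq C\ell(r)\Lambda(z)^2$ in $\Omega_1$. With \eqref{e}, this proves $\|u\|_{\LL^2(\Omega_1)}\leq C$. It also gives
\begin{equation}\label{good}
\int_0^\delta\rho u_2^2\,r\,dr\leq C\Lambda^2\,Y_\delta.
\end{equation}

\textit{Step 2. The axial momentum flux.} Fix $\chi\in C_0^\infty([0,1))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[0,\frac12]$. Put
$$S(z)=\int_0^1(P+\rho u_2^2)\,\chi\,r\,dr,\qquad G(z)=\int_0^1(P+m_2u_2-\partial_zu_2)\,\chi\,r\,dr.$$
Since $\sup_z\int_0^1u_2^2\,r\,dr\leq\int_{\Omega_1}(u_2^2+2|u_2\partial_zu_2|)\,d\mu\leq C$, the Cauchy-Schwarz inequality gives
$$|G-S|=\Big|\int_0^1(j_2u_2-\partial_zu_2)\,\chi\,r\,dr\Big|\leq C\Lambda.$$
The test fields $(0,\chi(r)\phi(z))$ in \eqref{W2} show that
$$G'=\int_0^1\big((m_1u_2-\partial_ru_2)\,\chi'+g_2\,\chi\big)\,r\,dr.$$
On the support of $\chi'$ we have $\ov{|m_1u_2|}\leq Ce(1+e)$ by \eqref{line}. Hence $\|G'\|_{L^1(\T)}\leq C$.

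By \eqref{LY}, we have $\Lambda+Y_1\leq C$ on a set of positive measure. On this set $S\leq C$ by \eqref{good}, and so $G\leq C$. The bound on $G'$ extends this to all of $\T$. Consequently,
\begin{equation}\label{bad}
S\leq C(1+\Lambda)\quad\text{on }\T.
\end{equation}

\textit{Step 3. Conclusion.} Let $L\geq1$ and $\delta\leq\frac12$. We use \eqref{good} where $\Lambda\leq L$, and \eqref{bad} where $\Lambda>L$. By \eqref{LY},
$$\int_{\Omega_\delta}\rho u_2^2\,d\mu\leq CL^2\int_\T Y_\delta\,dz+C\int_{\{\Lambda>L\}}\Lambda\,dz\leq CL^2\delta^{3/8}+\frac CL.$$
The choice $L=\delta^{-1/8}$ proves \eqref{axis}.
\end{proof}

\begin{remark}
The proof gives $|\bar u_2|\leq C\ell^{1/2}$ on $(0,1)$. With \eqref{line}, this implies the bound $|\bar u_2|\leq\max\{r^{-1},C\}$ of \cite[Lemma 1.2]{FJ}.
\end{remark}

\section{Construction of non-trivial weak solutions}\label{S4}

\subsection{Compactness of approximate solutions}

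\begin{proof}[Proof of Lemma \ref{Lcomp}]
Let $A=(a,b)\times\T$, where $0<a\leq\frac12$ and $b$ is finite with $1\leq b\leq R$. For large $n$, Proposition \ref{P2} bounds $P^n$ and $\rho^n$ in $L^{6/5}(A)$, while \eqref{e} and \eqref{line} bound $u^n$ in $H^1(A)$. Since $P^n-\rho^n\to0$ in measure, it tends to zero in $L^1(A)$. By Rellich's theorem and a diagonal argument, there is a subsequence such that, for every such $A$,
$$\rho^n,P^n\rightharpoonup\rho\ \text{ in }L^{6/5}(A),\qquad u^n\rightharpoonup u\ \text{ in }H^1(A),\qquad u^n\to u\ \text{ in }L^{12}(A).$$
It follows that
\begin{equation}\label{conv}
(\rho^n,\ P^n,\ \rho^nu^n,\ \rho^nu^n\otimes u^n)\rightharpoonup(\rho,\ \rho,\ \rho u,\ \rho u\otimes u)\quad\text{in }L^1(A).
\end{equation}
By \eqref{axis}, the $\LL^1(\Omega_a)$ norms of these quantities and of their limits are at most $Ca^{1/8}$. So \eqref{conv} holds weakly in $\LL^1(\Omega_b)$.

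Moreover, $Du^n\rightharpoonup Du$ in $\LL^2(\Omega_b)$, and $u^n$ is bounded in $\LL^2(\Omega_b)$ by Proposition \ref{P3}. Hence $j^n\to0$ and $j^n\otimes u^n\to0$ in $\LL^1(\Omega_b)$. Since $D\varphi$ is bounded for every test field, we can pass to the limit in \eqref{W1} and \eqref{W2}. The limit also inherits \eqref{reg} and (b).

If $R=1$, the zero trace on $\{r=1\}$ and the mass $M$ are preserved by these convergences. If $R=\infty$, the bound $|\bar u_2|\leq C/r$ for $r>1$ is preserved, which gives (c). In this case \eqref{tail} and \eqref{conv} give $M-C/N\leq\int_{\Omega_N}\rho\,\omega\,drdz\leq M$ for all $N\geq2$, which completes (a).
\end{proof}

\subsection{The approximation scheme and the proof of Theorem \ref{T1}}

We add diffusion and damping to the continuity equation and truncate the density. These are classical devices \cite{L,NS,MP}. We take the logarithm of the density as the unknown, as in the method of entropy variables \cite{J}. The Galerkin argument for steady incompressible flow \cite[Chapter II]{T} then applies directly.

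\begin{proof}[Proof of Lemma \ref{Lex}]
In this proof, constants may depend on $n$, $R$, $M$ and $g$, but not on $\varepsilon\in(0,1]$. Integrals are over $\Omega_R$.

\textit{Step 1. The unknowns.} Let
$$\varrho(s)=\min\{\exp s,n\},\qquad p(s)=\int_{-\infty}^s\varrho.$$
Then $p$ is an increasing Lipschitz bijection from $\mathbb{R}$ onto $(0,\infty)$, and
$$\varrho=\min\{p,n\},\qquad p(s)\geq s,\qquad s\varrho(s)\geq-1.$$
Let $W$ be the space of axisymmetric $H^1$ functions on the solid cylinder of radius $R$ whose $\mu$-mean over $Q_{R-1/2}$ is zero. It is a Hilbert space with norm $\|\nabla\tau\|$.

For $\tau\in W$ there is a unique $c\in\mathbb{R}$ with $\int p(\tau+c)\,\omega\,drdz=M$. This integral is strictly increasing in $c$ and continuous in $(\tau,c)\in\LL^2\times\mathbb{R}$, so $c$ depends continuously on $\tau\in\LL^2$. Given also a velocity $u\in\LL^2$, define
$$\rho=\varrho(\tau+c),\qquad P=p(\tau+c),\qquad m=\Pi(\rho u),$$
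where $\Pi$ is the orthogonal projection in $\LL^2$ onto $(\nabla W)^\perp$. Then (a) and \eqref{W1} hold, and $\nabla P=\rho\nabla\tau$.

The constant $c$ is the $\mu$-mean of $\tau+c$ over $Q_{R-1/2}$. Since $\tau+c\leq P$, it follows that $c\leq C$. Therefore
\begin{equation}\label{low}
\rho\tau=\rho\,(\tau+c)-c\rho\geq-C.
\end{equation}
We shall solve \eqref{W2} together with
\begin{equation}\label{cont}
\int\big(\varepsilon^4\nabla\tau\cdot\nabla\phi+\varepsilon\rho\phi-\rho u\cdot\nabla\phi\big)\,d\mu=0\qquad\text{for all }\phi\in W.
\end{equation}

\textit{Step 2. The Galerkin method.} Choose increasing finite-dimensional spaces $W_k\subset W$ with dense union. Choose increasing finite-dimensional spaces $V_k$ of test fields whose union is dense, among all test fields, in the norm $\sup|D\varphi|$. For $(\tau,u)\in W_k\times V_k$, let $\mathcal{F}(\tau,u)[\phi,\varphi]$ be the left side of \eqref{cont} minus the left side of \eqref{W2}. This defines a continuous map from $W_k\times V_k$ to its dual.

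Take $(\phi,\varphi)=(\tau,u)$. The convective term vanishes by \eqref{W1} with the test function $|u|^2/2$. Also, $\int(\rho u\cdot\nabla\tau+P\Div u)\,d\mu=0$. By \eqref{work} and \eqref{low},
\begin{align*}
\mathcal{F}(\tau,u)[\tau,u]&=\varepsilon^4\|\nabla\tau\|^2+\|Du\|^2+\int(\varepsilon\rho\tau-g\cdot u)\,d\mu\\
&\geq\varepsilon^4\|\nabla\tau\|^2+\tfrac12\|Du\|^2-\tfrac12\|g\|^2-C\varepsilon.
\end{align*}
The right side is positive on large spheres. By Brouwer's theorem, $\mathcal{F}$ has a zero $(\tau^k,u^k)$. If $C\varepsilon\leq\frac12$, this zero satisfies
\begin{equation}\label{en}
\varepsilon^4\|\nabla\tau\|^2+\|Du\|^2\leq\|g\|^2+1.
\end{equation}

Let $k\to\infty$. Along a subsequence, $(\tau^k,u^k)$ converges to some $(\tau,u)$, weakly in $H^1$ of the solid cylinder and strongly in $\LL^2$. Then $\rho^k$, $P^k$, $\rho^ku^k$ and $m^k$ converge strongly in $\LL^2$ to the quantities associated with $(\tau,u)$. So the limit satisfies \eqref{reg}, \eqref{W2}, \eqref{cont}, \eqref{en} and (c).

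\textit{Step 3. The errors.} By the definition of $m$, we have $j=\nabla q$ for some $q\in W$. Using \eqref{cont} with $\phi=q$, together with $\rho\leq n$ and \eqref{en}, we get
$$\|j\|^2=-\int\rho u\cdot\nabla q\,d\mu=-\int\big(\varepsilon^4\nabla\tau\cdot\nabla q+\varepsilon\rho q\big)\,d\mu\leq C\varepsilon\|j\|.$$
Next, take $\phi(r)=-\int_r^Rh\,ds$ in \eqref{cont}, with $h\in C_0^\infty(0,R-\frac12)$. This gives
$$\frac r\varepsilon\,\ov{\rho u_1}+\int_0^r\bar\rho\,s\,ds=\varepsilon^3r\,\bar\tau',\qquad 0<r<R-\tfrac12.$$
So the left side of \eqref{drift} is at most $\varepsilon^6\|\nabla\tau\|^2\leq C\varepsilon^2$. It remains to choose $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take the approximate solutions of Lemma \ref{Lex} with $R=1$ and $n=1,2,\dots$. Since $P^n=\rho^n$ outside $\{P^n>n\}$, condition (a) and Chebyshev's inequality show that $P^n-\rho^n\to0$ in measure. Lemma \ref{Lcomp} gives the required solution.
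\end{proof}

\subsection{The far field and the proof of Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Take the approximate solutions of Lemma \ref{Lex} with $R=n$. As above, Lemma \ref{Lcomp} applies. It gives a weak solution $(\rho,u)$ in $\Omega_\infty$ with $\int\rho\,\omega\,drdz=M$. The results of Section \ref{S3} hold for this solution, with $P=\rho$ and $j=0$.

\textit{Step 1. The limit at infinity.} Now $K=\ov{\rho u_1^2}\geq0$, and $\int_0^\infty K\,r\,dr<\infty$ by \eqref{line} and \eqref{rad}. By \eqref{ode}, there is a constant $\rho_\infty$ such that
\begin{equation}\label{Finf}
F(r)=\rho_\infty+\int_r^\infty K\,\frac{ds}s.
\end{equation}
Since $\bar\rho=F-K+d$, we have $\langle\rho\rangle_t\to\rho_\infty$, and in particular $\rho_\infty\geq0$. The right side of \eqref{osc} tends to zero as $t\to\infty$. So do $\ov{u_1^2}(t)$, $\bar u_2(t)$ and $\|\nabla u\|_{L^2(Q_t)}$. This proves \eqref{far}.

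\textit{Step 2. Positivity of the limit.} Fix $b$ with $\kappa=\int_0^b\bar\rho\,s\,ds>0$. By \eqref{drift} and the weak convergence of $\rho^n$, a further subsequence satisfies
$$\frac r{\varepsilon_n}\,\ov{\rho^nu_1^n}(r)\to-\int_0^r\bar\rho\,s\,ds\leq-\kappa\qquad\text{for almost every }r>b.$$
For such $r$ and large $n$, the function $u_1^n(r,\cdot)$ takes negative values. Hence $\ov{u_1^n}(r)\leq e_n(r)$ by \eqref{e}, where $e_n$ is the function $e$ of the $n$-th approximation. Since $\ov{u_1^n}(r)\to\bar u_1(r)$, Fatou's lemma gives
\begin{equation}\label{plus}
\int_b^\infty\max\{\bar u_1,0\}^2\,r\,dr\leq E.
\end{equation}
Suppose that $\rho_\infty=0$. Then \eqref{Finf} and Fubini's theorem give $\int_0^\infty F\,r\,dr=\frac12\int_0^\infty K\,r\,dr$. Since $(r\bar u_1)'=rd=r(\bar\rho+K-F)$ and $\bar u_1$ is bounded, we obtain
$$\lim_{r\to\infty}r\,\bar u_1(r)=\int_0^\infty\big(\bar\rho+\tfrac12K\big)\,s\,ds\geq\kappa,$$
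where the value $+\infty$ is allowed. This contradicts \eqref{plus}. Therefore $\rho_\infty>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
It suffices to prove the energy inequality $\|Du\|\leq\|g\|$ for every $\varepsilon$-solution. Indeed, the bound $E$ is then independent of $\varepsilon$, so \eqref{tail} follows from Proposition \ref{P1}. Also, $\varepsilon\rho^\alpha\to0$ in measure on bounded sets by (a), so Lemma \ref{Lcomp} gives the last assertion.

Let $\chi(r)$ be a test function. On bounded sets, $\rho$ is bounded and $u\in\LL^6$. By density we may therefore use $\chi u$ in \eqref{W2} and $\chi|u|^2/2$ in \eqref{W1}. We also use $\chi$ in \eqref{ren} with
$$\beta(\rho)=\rho\log\rho+\frac{\varepsilon\rho^\alpha}{\alpha-1},\qquad\text{for which}\quad\rho\beta'-\beta=P.$$
This is justified by replacing $\log\rho$ with $\log(\rho+\delta)$ and letting $\delta\to0$. Since $\chi$ is arbitrary, the three identities combine to give, for almost every $r$,
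\begin{equation}\label{flux}
\int_{\Omega_r}\big(|Du|^2-g\cdot u\big)\,d\mu=r\int_\T\Big(u\cdot\partial_ru-u_1\big(\tfrac12\rho|u|^2+P+\beta(\rho)\big)\Big)\,dz.
\end{equation}

Consider a radius $r>1$ with $e(r)\leq1$. There \eqref{e} and \eqref{line} bound $\sup_z|u|$ and $\bar P$ by a constant $C_\varepsilon$, which depends on the solution but not on $r$. Moreover, $|\beta(\rho)|\leq C_\varepsilon(1+P)$. If $\bar\rho(r)=0$, the terms containing the density vanish. Otherwise $\ov{\rho u_1}=0$ forces $u_1(r,\cdot)$ to have a zero, so that $\sup_z|u_1|\leq e(r)$. In both cases the right side of \eqref{flux} is at most $C_\varepsilon\,r\,e(r)$.

Since $\int_1^\infty e^2\,r\,dr<\infty$, there are such radii $r_k\to\infty$ with $r_ke(r_k)\to0$. Along them, \eqref{flux} and \eqref{work} give $\|Du\|^2\leq\|g\|\,\|Du\|$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FJ} X. Fan, S. Jiang, Axisymmetric weak solutions to stationary compressible Navier-Stokes equations with critical indices, arXiv:2311.13791 (2023).

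\bibitem{FSW1} J. Frehse, M. Steinhauer, W. Weigant, On stationary solutions for 2-D viscous compressible isothermal Navier-Stokes equations, J. Math. Fluid Mech. 13 (2011), 55--63.

\bibitem{FSW2} J. Frehse, M. Steinhauer, W. Weigant, The Dirichlet problem for viscous compressible isothermal Navier-Stokes equations in two dimensions, Arch. Ration. Mech. Anal. 198 (2010), 1--12.

\bibitem{G} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.

\bibitem{JZh} S. Jiang, P. Zhang, Axisymmetric solutions of the 3D Navier-Stokes equations for compressible isentropic fluids, J. Math. Pures Appl. 82 (2003), 949--973.

\bibitem{JZ} S. Jiang, C. Zhou, Existence of weak solutions to the three-dimensional steady compressible Navier-Stokes equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 485--498.

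\bibitem{J} A. J\"ungel, The boundedness-by-entropy method for cross-diffusion systems, Nonlinearity 28 (2015), 1963--2001.

\bibitem{L} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models, Oxford University Press, 1998.

\bibitem{MP} P. B. Mucha, M. Pokorn\'y, On a new approach to the issue of existence and regularity for the steady compressible Navier-Stokes equations, Nonlinearity 19 (2006), 1747--1768.

\bibitem{NS} A. Novotn\'y, I. Stra\v{s}kraba, Introduction to the Mathematical Theory of Compressible Flow, Oxford University Press, 2004.

\bibitem{PW1} P. I. Plotnikov, W. Weigant, Steady 3D viscous compressible flows with adiabatic exponent $\gamma\in(1,\infty)$, J. Math. Pures Appl. 104 (2015), 58--82.

\bibitem{PW2} P. I. Plotnikov, W. Weigant, Isothermal Navier-Stokes equations and Radon transform, SIAM J. Math. Anal. 47 (2015), 626--653.

\bibitem{T} R. Temam, Navier-Stokes Equations, North-Holland, 1977.

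\bibitem{Y} C. Yu, Endpoint compactness and finite-energy weak solutions for the 2D isothermal compressible Navier-Stokes, arXiv:2610.12387 (2026).

\end{thebibliography}
\end{document}
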